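\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathop{\mathrm{Sym}}}

\begin{document}
\title[Large edge-stabilisers and large Borel subgroups]{A short construction of locally-transitive graphs with large edge-stabilisers and of amalgams with large Borel subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1$ and $L_2$ be nontrivial finite transitive permutation groups, and suppose that $L_1$ has a normal subgroup which is neither transitive nor semiregular. Morgan, Spiga and Verret showed that the edge-stabilisers of finite locally $[L_1,L_2]$ graphs then have unbounded order. We give a short elementary proof. Both vertex-stabilisers are written down inside one finite symmetric group, so that neither cocycle computations nor residual finiteness are needed.

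We also show that their theorem on amalgams of rank at least three follows in a few lines from the rank two case.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, graphs are simple, connected and locally finite, and groups act on the right. Given a group $G$ of automorphisms of a graph $\Gamma$ and a vertex $v$, write $G_v^{\Gamma(v)}$ for the permutation group that the stabiliser $G_v$ induces on the set $\Gamma(v)$ of neighbours of $v$. When all of these groups are transitive, $\Gamma$ is called \emph{$G$-locally-transitive}. If, in addition, there is an edge $\{u,v\}$ such that $G_u^{\Gamma(u)}$ and $G_v^{\Gamma(v)}$ are permutation isomorphic to $L_1$ and $L_2$ respectively, then the pair $(\Gamma,G)$ is \emph{locally $[L_1,L_2]$}.

By a theorem of Goldschmidt~\cite{Goldschmidt}, the edge-stabiliser $G_{uv}=G_u\cap G_v$ has order at most $128$ whenever $\Gamma$ is finite, cubic and $G$-locally-transitive. Morgan, Spiga and Verret~\cite{MSV} asked which local actions force a bound of this kind.

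\begin{definition}
A pair $[L_1,L_2]$ of finite transitive permutation groups is \emph{locally-restrictive} if $|G_{uv}|$ is bounded as $(\Gamma,G)$ ranges over the locally $[L_1,L_2]$ pairs with $\Gamma$ finite and $\{u,v\}$ ranges over the edges of $\Gamma$.
\end{definition}

The purpose of this note is to give a short proof of their main result.

\begin{theorem}[{\cite[Theorem 1.3]{MSV}}]\label{theo:graph}
Suppose that the finite transitive permutation groups $L_1$ and $L_2$ are nontrivial and are not both semiprimitive. Then $[L_1,L_2]$ is not locally-restrictive.
\end{theorem}

(Here \emph{semiregular} means that all point-stabilisers are trivial, and \emph{semiprimitive} means that all intransitive normal subgroups are semiregular.) The analogue for arc-transitive graphs had been obtained by Poto\v{c}nik, Spiga and Verret~\cite[Theorem~4]{PSV}, and vertex-transitive graphs with intransitive local action were treated by Spiga and Verret~\cite{SV}. The converse of Theorem~\ref{theo:graph} is the subject of \cite[Question~1.4]{MSV}. It would imply the conjectures of Weiss and of Goldschmidt--Sims, and we do not address it.

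The theorem is given two equivalent forms in~\cite{MSV}. The first concerns trees.

\begin{theorem}[{\cite[Theorem 1.5]{MSV}}]\label{theo:tree}
Let $L_1$ and $L_2$ be as in Theorem~$\ref{theo:graph}$, of degrees $d_1$ and $d_2$, and let $\mathfrak T$ be the $(d_1,d_2)$-bi-regular tree. There are locally $[L_1,L_2]$ pairs $(\mathfrak T,H)$ whose edge-stabilisers are finite and arbitrarily large.
\end{theorem}

The second concerns amalgams.

\begin{definition}
An \emph{amalgam of rank $k$} is a union of finite groups $P_1,\ldots,P_k$ with nonempty intersection $B$, whose multiplications agree on the sets $P_i\cap P_j$. We call $B$ its \emph{Borel subgroup}. The amalgam is \emph{faithful} if $1$ is the only subgroup of $B$ normal in every $P_i$. It has \emph{permutation type} $[L_1,\ldots,L_k]$ if each $P_i$ induces $L_i$, up to permutation isomorphism, on the right cosets of $B$ in $P_i$.
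\end{definition}

\begin{theorem}[{\cite[Theorem 1.7]{MSV}}]\label{theo:amalgam}
Let $L_1$ and $L_2$ be as in Theorem~$\ref{theo:graph}$. There are faithful amalgams of permutation type $[L_1,L_2]$ with arbitrarily large Borel subgroups.
\end{theorem}

The only earlier proof of these results that we know of is the one in~\cite{MSV}, which extends the method of~\cite[Section~4]{PSV}. There, a so-called wreath extension of $L_1$ is defined by a cocycle condition. One checks by computation that it is a group and that a formula in its coordinates defines an action of $L_2$ on one of its subgroups, and faithfulness is proved by an induction on two families of coordinates. The outcome is an abstract amalgam, and finite graphs are extracted from it using Bass--Serre theory and the residual finiteness of amalgamated products of finite groups.

We instead find the amalgam inside a finite group from the outset. The three theorems above follow at once from the next one, as we explain in Section~\ref{sec:deduction}.

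\begin{theorem}\label{theo:main}
Let $L_1$ and $L_2$ be as in Theorem~$\ref{theo:graph}$ and let $n\geq 1$. There is a finite group $G$, generated by two subgroups $P_1$ and $P_2$, such that $B=P_1\cap P_2$ has the following properties:
\begin{enumerate}
\item for $i=1,2$, the group $P_i$ induces $L_i$ on the right cosets of $B$ in $P_i$;
\item $B$ contains no nontrivial normal subgroup of $G$;
\item $|B|\geq 2^n$.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:proof} and quotes no other result. We take a set-stabiliser $A$ that maps onto $L_1\times L_2$ with a large kernel. Pulling back the obvious amalgam in $L_1\times L_2$ gives an amalgam of the right permutation type, which is far from faithful. We then conjugate one of its two members by a permutation $t$ that normalises the Borel subgroup. The type is unchanged, but the two members now generate a transitive group. As the Borel subgroup fixes a point, the new amalgam is faithful.

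Several ingredients have a history. The group $A$ is essentially a permutation model of the wreath extension of~\cite{PSV,MSV}, extended by $L_2$. Regluing an amalgam along an automorphism of its Borel subgroup is a classical device; see~\cite{Goldschmidt}. The permutation $t$ is adapted from the cycle in~\cite[Lemma~4.1]{MSV}, which is used there only in rank at least three, and faithfulness is derived from transitivity on a set of coordinates in~\cite{SV} and~\cite[Section~4]{MSV}. Our contribution is to realise $A$ and $t$ on the same finite set, with $t$ preserving the subset that defines the Borel subgroup. This removes both the computations and the passage through infinite groups.

Amalgams of higher rank are handled in~\cite{MSV} by a second, independent construction. In Section~\ref{sec:rank} we deduce that result, too, from Theorem~\ref{theo:main}.

\begin{theorem}[{\cite[Theorem 1.8]{MSV}}]\label{theo:rank}
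Suppose that $k\geq 3$ and that the finite transitive permutation groups $L_1,\ldots,L_k$ are nontrivial. Faithful amalgams of permutation type $[L_1,\ldots,L_k]$ have Borel subgroups of unbounded order if and only if some $L_i$ is not regular.
\end{theorem}

\section{Deduction of Theorems~\ref{theo:graph},~\ref{theo:tree} and~\ref{theo:amalgam}}\label{sec:deduction}
Let $G$, $P_1$, $P_2$ and $B$ be given by Theorem~\ref{theo:main}, with $n$ as large as we please.

\begin{proof}[Proof of Theorem~$\ref{theo:graph}$]
We use the usual coset graph $\Gamma$. Its vertex set is the disjoint union of the sets of right cosets of $P_1$ and of $P_2$ in $G$, its edges are the pairs $\{P_1g,P_2g\}$ with $g\in G$, and $G$ acts by right multiplication. The adjacent vertices $u=P_1$ and $v=P_2$ satisfy $G_u=P_1$, $G_v=P_2$ and $G_{uv}=B$, so the action is faithful by~(2). The component containing $u$ and $v$ is invariant under $\langle P_1,P_2\rangle=G$, so $\Gamma$ is connected. Finally, $\Gamma(u)=v^{P_1}$ and $\Gamma(v)=u^{P_2}$, so $(\Gamma,G)$ is locally $[L_1,L_2]$ by~(1). Since $\Gamma$ is finite and $|G_{uv}|\geq 2^n$, we are done.
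\end{proof}

\begin{proof}[Proof of Theorems~$\ref{theo:tree}$ and~$\ref{theo:amalgam}$]
A subgroup of $B$ that is normal in $P_1$ and in $P_2$ is normal in $G$, and hence trivial. Thus the amalgam $P_1\cup P_2$ is faithful, which gives Theorem~\ref{theo:amalgam}.

By \cite[I.4.1, Theorem~7]{Serre}, the amalgamated product $H=P_1*_BP_2$ acts on a tree with a single edge $\{u,v\}$ as fundamental domain and with $H_u=P_1$, $H_v=P_2$ and $H_{uv}=B$. The local actions are $L_1$ and $L_2$ by~(1), so the tree is $\mathfrak T$. The kernel of the action is trivial because the amalgam is faithful. This gives Theorem~\ref{theo:tree}.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}
By symmetry, we may suppose that $L_1$ is not semiprimitive. Write $L=L_1\leq\Sym(\Lambda)$ and $R=L_2\leq\Sym(Y)$. Let $K$ be a normal subgroup of $L$ that is neither transitive nor semiregular, and let $\Delta$ be the set of $K$-orbits on $\Lambda$. Then $L$ is transitive on $\Delta$, and $|\Delta|,|Y|\geq 2$. Choose a point $\lambda_\sigma$ in each orbit $\sigma\in\Delta$. Fix $\delta\in\Delta$ and $y\in Y$, and put $\lambda=\lambda_\delta$. The point-stabilisers of $K$ are conjugate in $L$, so $K_\lambda\neq 1$.

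For $1\leq i\leq n$, let $X_i=\Delta\times Y\times\{i\}$ and $x_i=(\delta,y,i)$. Let $X_0=\{x_0\}$ consist of one further point, and set
$$X=X_0\cup X_1\cup\cdots\cup X_n,\qquad \Omega=X\times\Lambda.$$
We call $\{x\}\times\Lambda$ the \emph{fibre} over $x$. Let $L\times R$ act on $X$ by fixing $x_0$ and by $(\sigma,z,i)^{(g,r)}=(\sigma^g,z^r,i)$. Let $t$ be the cycle $(x_n,\ldots,x_1,x_0)$ on $X$, and let $M=K^X$ be the group of all functions from $X$ to $K$. These act faithfully on $\Omega$ by
\begin{align*}
(x,\mu)^{(g,r)}&=(x^{(g,r)},\mu^g) &&\text{for }(g,r)\in L\times R,\\
(x,\mu)^{f}&=(x,\mu^{f(x)}) &&\text{for }f\in M,\\
(x,\mu)^{t}&=(x^t,\mu),
\end{align*}
and from now on we work in $\Sym(\Omega)$. All of these permutations map fibres to fibres. Clearly $t$ normalises $M$, and so does $L\times R$ because $K\unlhd L$. In particular, $W=M(L\times R)$ is a group.

An element $w=f\cdot(g,r)$ of $W$ acts as $f(x_0)g$ on the fibre over $x_0$, and as $r$ on the $Y$-coordinate of the points of $X\setminus X_0$. Hence
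$$\varphi:W\to L\times R,\qquad f\cdot(g,r)\mapsto (f(x_0)g,\,r)$$
is a well-defined homomorphism. Since $K$ acts trivially on $\Delta$, the elements $w$ and $w^\varphi$ induce the same permutation of $X$. Let $A$ be the setwise stabiliser in $W$ of
$$T=\{((\sigma,z,i),\lambda_\sigma)\mid \sigma\in\Delta,\ z\in Y,\ 1\leq i\leq n\}.$$

\begin{lemma}\label{lemma:onto}
We have $A^\varphi=L\times R$.
\end{lemma}
\begin{proof}
Let $(g,r)\in L\times R$. For $x=(\sigma,z,i)$, the points $\lambda_\sigma$ and $(\lambda_{\sigma^g})^{g^{-1}}$ both lie in the $K$-orbit $\sigma$, so we may choose $f(x)\in K$ mapping the first to the second. Put $f(x_0)=1$. Then $f\cdot(g,r)$ stabilises $T$, and its image under $\varphi$ is $(g,r)$.
\end{proof}

Let $P$, $Q$ and $B$ be the preimages in $A$ of
$$L\times R_y,\qquad L_\lambda\times R\qquad\text{and}\qquad L_\lambda\times R_y,$$
respectively. Then $P\cap Q=B$ and, by Lemma~\ref{lemma:onto}, $P$ and $Q$ induce $L$ and $R$ on their respective sets of right cosets of $B$. Note that $B$ fixes the point $\omega=(x_0,\lambda)$.

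\begin{lemma}\label{lemma:twist}
We have $B^t=B$ and $P\cap Q^t=B$.
\end{lemma}
\begin{proof}
Let $T'=T\cup\{\omega\}$. For $0\leq i\leq n$, the only point of $T'$ over $x_i$ is $(x_i,\lambda)$, so $t$ stabilises $T'$. As $W$ preserves the fibre over $x_0$, the stabiliser of $T'$ in $W$ is $A_\omega=Q$.

If $f\cdot(g,r)$ fixes $\omega$, then $g$ lies in the stabiliser $L_\delta$ of the orbit $\delta$. Hence $B$ is the stabiliser of $T'$ in $M(L_\delta\times R_y)$. Now $L_\delta\times R_y$ fixes each of $x_0,\ldots,x_n$, and therefore commutes with $t$. Thus $t$ normalises $M(L_\delta\times R_y)$ and stabilises $T'$, whence $B^t=B$.

It follows that $B\leq P\cap Q^t$. Conversely, $Q^t$ stabilises $T'$, so $P\cap Q^t\leq P\cap Q=B$.
\end{proof}

\begin{lemma}\label{lemma:transitive}
The group $G=\langle P,Q^t\rangle$ is transitive on $\Omega$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:onto}, $P$ is transitive on the fibre over $x_0$, so it suffices to show that $G$ is transitive on $X$. By the same lemma, the group induced by $G$ on $X$ contains those induced by $L$ and by $R^t$. Choose $\sigma\in\Delta\setminus\{\delta\}$ and $z\in Y\setminus\{y\}$, and let $1\leq i\leq n$.

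The $R$-orbit $\{\sigma\}\times Y\times\{i\}$ is fixed pointwise by $t$, so it is also an $R^t$-orbit. Every point of $X_i$ can be moved into it by $L$. Hence $X_i$ lies in a single $G$-orbit.

The points $(\delta,z,i)$ and $x_i$ lie in one $R$-orbit. Their images under $t$, namely $(\delta,z,i)\in X_i$ and $x_{i-1}\in X_{i-1}$, therefore lie in one $R^t$-orbit. As this holds for every $i$, the sets $X_0,\ldots,X_n$ all lie in the same $G$-orbit.
\end{proof}

Now take $P_1=P$ and $P_2=Q^t$. By Lemma~\ref{lemma:twist}, we have $P_1\cap P_2=B$, and conjugation by $t$ carries the pair $(Q,B)$ to $(P_2,B)$. This gives~(1). A normal subgroup of $G$ contained in $B$ fixes $\omega$, and hence every point of $\Omega$ by Lemma~\ref{lemma:transitive}. This gives~(2). Finally, $B$ contains each $f\in M$ that takes values in $K_\lambda$ at $x_1,\ldots,x_n$ and is trivial elsewhere. Thus $|B|\geq|K_\lambda|^n\geq 2^n$, which is~(3), and Theorem~\ref{theo:main} is proved.

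\begin{remark}
The construction in \cite[Section~3]{MSV} also involves a shift, but of all coordinates rather than only of those fixed by $R_y$. The difference matters when $R$ is not regular. In the notation of that paper (we refer to the arXiv version of June 2014), $M$ is a direct product of $m$ normal subgroups of $A$, one for each coordinate $f_i$. The formula given there for the action of $r\in R_1$ on $A$ sends the $\delta$-component of factor $i$ into factor $ir$. It sends the other components of factor $i$, which are $A$-conjugate to the $\delta$-component, into factor $(i-1)r+1$. It can therefore define an automorphism only if $ir=(i-1)r+1$ for all $i$, that is, only if $r=1$. In the proof above, the compatibility needed at this step is supplied, for every $R$, by Lemma~\ref{lemma:twist}.
\end{remark}

\section{Proof of Theorem~\ref{theo:rank}}\label{sec:rank}
If every $L_i$ is regular, then the Borel subgroup of an amalgam of permutation type $[L_1,\ldots,L_k]$ is normal in each member, and so is trivial when the amalgam is faithful.

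Suppose instead that $L_1$, say, is not regular. Let $L=L_1\times\cdots\times L_{k-1}$ act coordinatewise on the product of the underlying sets. Its normal subgroup $L_1$ is not semiregular, and it is intransitive because $k\geq 3$ and $L_2\neq 1$. So $L$ is not semiprimitive, and Theorem~\ref{theo:main} applies to $L$ and $L_k$. For each $n$, it provides a finite group $G=\langle P,P_k\rangle$ in which $B=P\cap P_k$ is core-free and of order at least $2^n$, with $P$ and $P_k$ inducing $L$ and $L_k$ on the cosets of $B$.

There is thus an epimorphism $P\to L$ under which $B$ is the preimage of a point-stabiliser $H_1\times\cdots\times H_{k-1}$, where $H_i$ is a point-stabiliser in $L_i$. For $i<k$, let $P_i\leq P$ be the preimage of
$$H_1\times\cdots\times H_{i-1}\times L_i\times H_{i+1}\times\cdots\times H_{k-1}.$$
Then $P_1\cup\cdots\cup P_k$ is an amalgam with Borel subgroup $B$ and permutation type $[L_1,\ldots,L_k]$. Since $P_1,\ldots,P_{k-1}$ generate $P$, a subgroup of $B$ that is normal in every $P_i$ is normal in $G$, and hence trivial. So the amalgam is faithful, and Theorem~\ref{theo:rank} is proved.

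\end{document}
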